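# Preservation, Swap and Erasure of the Logical Bit in a Pulsed Kerr-Cat Qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

A pump pulse applied to a Kerr-cat qubit can preserve the encoded bit, swap it, or erase it. Recent simulations of small cats showed that the result depends on the whole waveform, but found no single quantity that organizes it. We determine the outcome for large mean photon number $\bar n$, with proofs for the full Lindblad equation. The bit is preserved or swapped, with error exponentially small in $\bar n$, unless its classical trajectory tends to the saddle. Near such a trajectory the trace distance between the logical states follows an explicit error-function law. The central result is a sharp criterion on the waveform. Let $p(t)$ be the pump, $p_0$ its idling value and $\kappa$ the loss rate. If the total downward variation of $p(t)e^{\kappa t}$ is below $p_0/2$, the bit is preserved however strong or abrupt the pulse. No larger constant has this property. Smoothness gives no such guarantee: every Gaussian family has an unbounded sequence of amplitude intervals in which large cats are erased.

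## 1. Introduction

A Kerr-cat qubit stores a bit in the sign of the field of a nonlinear resonator pumped at twice its frequency [1, 2]. At constant pump the two signs occupy two wells separated by a saddle. A pulse moves the wells and may leave the field on the wrong side of the saddle. It is natural to ask which waveforms do this, and what then becomes of the stored information.

Wiggins derived a first-order Melnikov threshold for classical transport between the wells [3], and then simulated the quantum problem for $1.5\le\bar n\le4.5$ [4]. At $\bar n=1.5$, a Gaussian pulse switched on at its peak erased the bit, while the full Gaussian retained about half of the idle distinguishability. For larger cats the erasure gave way to a partial swap. Ramp rate alone did not explain the data, and none of the scalars tested organized the strongly driven regime.

Much is known about constant pumps. Kerr switching rates have been computed by activation, instanton and Kramers methods [5–7]. Liang and Robin recently proved exponential bit-flip suppression for the idling *dissipative* cat, which has no Kerr term, at small single-photon loss [8]. General trace-norm correspondence theorems go beyond the Ehrenfest time [9, 10], but their errors are powers of the semiclassical parameter. To our knowledge, exponential protection has not been proved for a pulsed Kerr cat.

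We prove four statements.

1. **Classification** (Theorems 1 and 2). A trajectory that reaches a well carries the bit with exponentially small error, for an exponentially long time. For every admissible pulse, the late state is close to a mixture of two fixed well states.
2. **Sharp protocol threshold** (Theorem 3). The bit is preserved whenever the downward variation of $p(t)e^{\kappa t}$ is below $p_0/2$. Every larger allowance admits pulses that swap it and pulses that erase it.
3. **Erasure law** (Theorem 4). Near the stable manifold, the trace distance is an error function of a classical integral, on the scale $\bar n^{-1/2}$.
4. **Smooth pulses also erase** (Theorem 5). For every Gaussian width and center, preservation and swap alternate without end as the amplitude grows, with erasure in between.

Section 2 defines the model. Sections 3 and 4 treat the classical and quantum dynamics. Sections 5–7 address protocol, cat size and amplitude. Section 8 discusses earlier work and limitations, and Section 9 concludes. Appendix A proves the phase-plane lemma.

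## 2. Model and Setup

### 2.1 Classical equations of motion

Fix $0<\kappa<2p_0$. Let $K=\varepsilon^2$ be the Kerr coefficient, so that $\bar n=p_0/\varepsilon^2$. The large-cat limit is $\varepsilon\to0$, the scaling used in [4]. The scaled mean field $z=\varepsilon\alpha=x+iy$ obeys

$$\dot z=f(t,z)=i\,(p(t)-z^2)\,\bar z-\tfrac{\kappa}{2}z. \tag{1}$$

We regard $z$ also as a real vector and write $J=Df$, which has trace $-\kappa$. In the coordinates $u=(x+y)/\sqrt2$ and $v=(x-y)/\sqrt2$,

$$\dot u=(p-\tfrac\kappa2)u-|z|^2v,\qquad \dot v=-(p+\tfrac\kappa2)v+|z|^2u. \tag{2}$$

The square $w=z^2=2uv+i(u^2-v^2)$ satisfies

$$\dot w=-\kappa w-2i|w|(w-p). \tag{3}$$

The idle flow, $p=p_0$, has three equilibria. The origin is a saddle with eigenvalues $\lambda=p_0-\kappa/2$ and $-\mu=-p_0-\kappa/2$. The other two are sinks $z_\pm=\pm z_+$, with $|z_+|^4=p_0^2-\kappa^2/4$ and $0<\arg z_+<\pi/4$.

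### 2.2 Quantum model

The state evolves by

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho,\qquad H=\tfrac K2a^{\dagger2}a^2-\tfrac{p(t)}2(a^{\dagger2}+a^2),$$

where $\mathcal D[a]\rho=a\rho a^\dagger-\frac12\{a^\dagger a,\rho\}$. The Kerr term commutes with $N=a^\dagger a$, so $\mathcal L^\dagger(N+1)^k\le C_k(N+1)^k$. These bounds are uniform under Fock truncation, and the truncated evolutions converge by Duhamel's formula. The limit is completely positive, preserves the trace, and keeps all moments of $N$ finite. This justifies the manipulations with unbounded operators below.

Write $a=X+iY$. Let $G(z,\Sigma)$ be the Gaussian state whose Wigner function has mean $z/\varepsilon$ and covariance $\Sigma/4$, where $\Sigma>0$ and $\det\Sigma\ge1$. Coherent states have $\Sigma=I$. With $b=a-z/\varepsilon$,

$$\mathcal L=\mathcal L_z-i[H_{\rm nl},\cdot\,],\qquad H_{\rm nl}=\varepsilon(z\,b^{\dagger2}b+\bar z\,b^\dagger b^2)+\tfrac{\varepsilon^2}2b^{\dagger2}b^2 .$$

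The generator $\mathcal L_z$ is quadratic. On Wigner functions it acts as the linearized classical drift plus the diffusion $(\kappa/8)\nabla^2$. It moves the mean of a Gaussian by (1) and its covariance by

$$\dot\Sigma=J\Sigma+\Sigma J^T+\kappa I. \tag{4}$$

For bounded $z$ and $\Sigma$ we have

$$\|[H_{\rm nl},G]\|_1\le C\varepsilon,\qquad \|\mathcal LG\|_1\le C\varepsilon^{-2},$$

$$\|G(z,\Sigma)-G(z',\Sigma')\|_1\le C\big(|z-z'|/\varepsilon+\|\Sigma-\Sigma'\|\big). \tag{5}$$

All three follow from $\|AGB\|_1\le\|AG^{1/2}\|_2\|G^{1/2}B\|_2$ and Gaussian moments. For the last, differentiate along a segment: derivatives in the mean and covariance are single and double commutators with the quadratures.

### 2.3 Pulses, preparations, and outcome observables

Fix $M\ge\sqrt{p_0}$. The data $(z_0,p)$ are *admissible* if $|z_0|\le M$, the pump is real and piecewise $C^1$, and

$$|p(t)-p_0|\le Me^{-t/M}\qquad(t\ge0).$$

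Jumps are allowed. Every pulse in [4] is admissible for some $M$. Constants $c,C>0$ depend only on $\kappa,p_0,M$ unless stated otherwise, and $\varepsilon$ is taken small.

The input is $\rho(0)=G(z_0,I)$, and the *codeword* is $z_0=\sqrt{p_0}$. The parity $\Pi=(-1)^N$ is a symmetry of $\mathcal L$, so the opposite input evolves into $\Pi\rho\Pi$. As in [4], the outcome observables are

$$P_{\rm left}(T)=\mathrm{Tr}[\rho(T)\mathbf 1_{X<0}],\qquad D_{\rm tr}(T)=\tfrac12\|\rho(T)-\Pi\rho(T)\Pi\|_1 .$$

Contractivity of the trace norm shows that $D_{\rm tr}$ is nonincreasing and that

$$D_{\rm tr}\ge|1-2P_{\rm left}|. \tag{6}$$

## 3. Classical Preparation-Space Geometry

This section records the possible fates of a trajectory. It then identifies the feature of the waveform that controls escape from a well.

### 3.1 There are three classical outcomes

Call a continuous path an *$\eta$-path* if $z(t)-\int_0^tf(s,z(s))\,ds$ varies by at most $\eta$ between any two times at most one unit apart. Trajectories are $\eta$-paths for every $\eta$.

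**Lemma 1.** *There are closed disks $U_\pm$ centered at $z_\pm$, a disk $\mathcal B=\{|z|\le r\}$ disjoint from them with $r^2\le\lambda/8$, and constants $R_0,\eta,t_1,S>0$ such that the following hold for all admissible data.*

*(i) Every $\eta$-path from $z_0$ stays in $|z|<R_0$.*

*(ii) A trajectory that lies in $U_\pm$ at a time $t\ge t_1$ has $\pm x\ge c$ and $\pm u\ge c$ from then on. It converges exponentially to $z_\pm$, and its linearized propagator decays exponentially.*

*(iii) For $t\ge t_1$ and $z\in\mathcal B$, $\|J-\mathrm{diag}(\lambda,-\mu)\|\le\lambda/8$ in the coordinates $(u,v)$.*

*(iv) An $\eta$-path that lies on the arc $\mathcal A_\pm=\{|z|=r,\ \pm u\ge r/2\}$ at a time $t\ge t_1$ enters $U_\pm$ within time $S$, and keeps $\pm u>0$ until then.*

*(v) An $\eta$-path that avoids $U_+\cup U_-$ during $[t_1,T]$ has $|z|<r$ during $[t_1+S,T-S]$.*

The proof is in Appendix A. By (iii), the function $h=u^2-v^2$ satisfies

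$$\dot h\ge\lambda|z|^2\ge\lambda|h|\qquad(z\in\mathcal B,\ t\ge t_1). \tag{7}$$

A trajectory that never enters $U_\pm$ after $t_1$ eventually remains in $\mathcal B$. There (7) forces $|u|\le|v|$, and (iii) makes $v$ decay exponentially. Every trajectory therefore tends to $z_+$, to $z_-$, or exponentially to $0$. In the last case we call the data *critical*.

### 3.2 Only decreases of $pe^{\kappa t}$ move a state toward escape

Set

$$W=e^{\kappa t}z^2,\qquad P=e^{\kappa t}p,\qquad P(0^-)=p_0.$$

Equation (3) becomes

$$\dot W=-2i|w|\,(W-P). \tag{8}$$

Thus $W$ rotates about the moving center $P$, and the nonlinearity affects only the speed of rotation. Define the *downward variation* of the pulse by

$$V[p]=\int_{[0,\infty)}(dP)_-=\int_0^\infty e^{\kappa t}(\dot p+\kappa p)_-\,dt+\sum_{\text{jumps}}e^{\kappa t}(\text{downward jump of }p), \tag{9}$$

where $s_-=\max(-s,0)$.

**Lemma 2.** *Suppose that $\mathrm{Re}\,z_0>0$ and*

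$$\Delta_1:=p_0-|z_0^2-p_0|-2V[p]>0.$$

*Then $x(t)^2\ge\Delta_1e^{-\kappa t}$ for all $t$. The trajectory lies in $U_+$ at some time in $[t_1,T_1]$, where $T_1$ depends only on $\kappa,p_0,M$ and a lower bound for $\Delta_1$.*

*Proof.* Let $\Delta=P-|W-P|$. By (8), $|W-P|$ changes only through $P$. Hence

$$d\Delta\ge dP-|dP|=-2(dP)_-,$$

and $\mathrm{Re}\,W\ge\Delta\ge\Delta_1$. Since $x^2\ge\mathrm{Re}\,w$, the first claim follows, and $x$ stays positive.

Equation (8) also gives $\mathrm{Im}\,\dot W=2|W|(p-\mathrm{Re}\,w)$. Whenever $|w|\le p$, therefore,

$$\frac d{dt}\,\mathrm{arsinh}\frac{\mathrm{Im}\,W}{\Delta_1}\ge2(p-|w|). \tag{10}$$

In $\mathcal B$ and after $t_1$, the right side is at least $\kappa+\lambda$. The absolute value of the arsinh is at most $\kappa t+C$. If the trajectory avoids $U_+$ on $[t_1,T]$, Lemma 1(v) gives $(\kappa+\lambda)(T-2S-t_1)\le\kappa T+C$. This bounds $T$. ∎

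## 4. Quantum Preparation-Space Dynamics

We first show that a wavepacket following a stable trajectory has exponentially small tails. We then treat arbitrary data, including wavepackets that split at the saddle.

### 4.1 A wavepacket that reaches a well stays there

**Lemma 3.** *Let $z(t)$ and $\Sigma(t)$ solve (1) and (4) for $t\ge t_0$, with $|z|,\|\Sigma\|\le L$. Let $\rho(t_0)=G(z(t_0),\Sigma(t_0))$. At any time $T$ with $|x(T)|\ge1/L$, the probability that $X$ has the sign opposite to $x(T)$ is at most $C(1+T-t_0)e^{-c/\varepsilon^2}$. The constants may depend on $L$.*

*Proof.* Put $\mathbf R=(X-x/\varepsilon,\,Y-y/\varepsilon)^T$ and $Q=\mathbf R^T\Sigma^{-1}\mathbf R$. With $\nu=\sqrt{\det\Sigma}\in[1,L]$, the components of $(\Sigma/\nu)^{-1/2}\mathbf R$ are the quadratures of a mode $\tilde a$. So $Q=(\tilde a^\dagger\tilde a+\frac12)/\nu$, with eigenvalues $s_n=(n+\frac12)/\nu$.

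We work in the moving eigenbasis of $Q$ and write $\mathcal G=\partial_t+\mathcal L^\dagger$. A Hermitian matrix of bounded bandwidth whose entries in row $n$ are $O(1+s_n^k)$ is bounded above and below by $\pm C(1+Q^k)$. We use this fact twice.

*Drift of $Q$.* By (4), the quadratic part of $\mathcal G$ sends $Q$ to

$$-\kappa\,\mathbf R^T\Sigma^{-2}\mathbf R+\tfrac\kappa4\,\mathrm{tr}\,\Sigma^{-1}\le-\frac\kappa LQ+C.$$

Adding $i[H_{\rm nl},Q]$ gives

$$\mathcal GQ\le-\frac\kappa LQ+C\big(1+\varepsilon Q^{3/2}+\varepsilon^2Q^2\big). \tag{11}$$

*A chain rule.* The motion of the basis is generated by a displacement and by a quadratic Hamiltonian with bounded coefficients. Because $z$ solves (1), the displacement cancels all terms linear in $b$. For a function $F$, with $F_n=F(s_n)$, we obtain

$$(\mathcal GF(Q))_{mn}=i\tilde H_{mn}(F_n-F_m)+\kappa\sum_k\bar b_{km}b_{kn}\Big(F_k-\frac{F_m+F_n}2\Big)+\delta_{mn}\dot s_nF'(s_n).$$

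Here $\tilde H$ is $H_{\rm nl}$ plus a quadratic polynomial in $\tilde a,\tilde a^\dagger$ with bounded coefficients. All indices in a nonzero term are within distance four of one another.

Suppose that $F'>0$ and that $\log F'$ is $\theta$-Lipschitz, with $\theta\le1$. Each difference that occurs then satisfies

$$F_k-F_l=(s_k-s_l)\sqrt{F'(s_m)F'(s_n)}\,\big(1+O(\theta)\big).$$

Comparison with the same formula for $F(s)=s$ gives

$$\mathcal GF(Q)=F'(Q)^{1/2}(\mathcal GQ+\mathcal E)F'(Q)^{1/2},$$

where $\mathcal E$ is Hermitian and banded, with entries $O\big(\theta(1+s_n+\varepsilon s_n^{3/2}+\varepsilon^2s_n^2)\big)$. Fix $\theta$ small. Then (11) yields

$$\mathcal GF(Q)\le F'(Q)\Big[-\frac{\kappa}{2L}Q+C\big(1+\varepsilon Q^{3/2}+\varepsilon^2Q^2\big)\Big]. \tag{12}$$

*Choice of weight.* Let $\bar s=\delta/\varepsilon^2$ with $\delta$ small, and take

$$F(0)=0,\qquad F'(s)=\exp\big(\theta\min(s,\,2\bar s-s)\big).$$

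For $s\le2\bar s$ the bracket in (12) is at most $C-\kappa s/4L$, so its product with $F'$ is at most $C$. For $s\ge2\bar s$ the product is at most $Ce^{-\theta(s-2\bar s)}(1+\varepsilon^2s^2)\le C\varepsilon^{-2}$. Thus $\mathcal GF(Q)\le C\varepsilon^{-2}$.

The initial state is thermal in $\tilde a$ with bounded mean occupation. So $\langle F(Q)\rangle\le C$ at time $t_0$ if $\theta$ is small enough. Markov's inequality now gives

$$\mathrm{Prob}(Q\ge\bar s)\le C\big(1+(T-t_0)\varepsilon^{-2}\big)e^{-\theta\delta/\varepsilon^2}.$$

*Readout.* Let $k=\lceil L\bar s\rceil$. A unit vector $\phi$ in the range of $\mathbf 1_{Q<\bar s}$ has at most $k$ quanta of $\tilde a$. Hence $\|R_1^k\phi\|\le(C\sqrt k)^k$. If $\Theta$ projects onto $|R_1|\ge1/(L\varepsilon)$, then

$$\|\Theta\phi\|\le(CL\varepsilon\sqrt k)^k\le2^{-k}$$

for small $\delta$. Therefore $\mathrm{Tr}\,\rho\Theta\le2\,\mathrm{Prob}(Q\ge\bar s)+2\cdot4^{-k}$, which proves the lemma. ∎

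**Theorem 1.** *If the trajectory of $(z_0,p)$ tends to $z_+$, there are constants $T_0,C,c$, depending on the data but not on $\bar n$, such that*

$$P_{\rm left}(T)+\big(1-D_{\rm tr}(T)\big)\le C(1+T)e^{-c\bar n}\qquad(T\ge T_0).$$

*If it tends to $z_-$, the same holds with $1-P_{\rm left}$ in place of $P_{\rm left}$.*

*Proof.* The solution of (4) with $\Sigma(0)=I$ is bounded until the trajectory enters $U_\pm$, by Gronwall's inequality. It is bounded afterward by Lemma 1(ii). Apply Lemma 3 and (6). ∎

The exponential order in $\bar n$ cannot be improved, since the two codewords already have $1-D_{\rm tr}(0)\ge\frac12e^{-4\bar n}$.

### 4.2 The late state is a mixture of the two wells

Let $\Sigma_+$ be the stationary solution of (4) for the idle flow at $z_+$. Put $G_\pm=G(z_\pm,\Sigma_+)$, so that $G_-=\Pi G_+\Pi$.

**Theorem 2.** *There is a time $T_\varepsilon=C_1\log(1/\varepsilon)$ such that, for all admissible data, some $q\in[0,1]$ satisfies*

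$$\|\rho(T_\varepsilon)-qG_+-(1-q)G_-\|_1\le C\varepsilon\log(1/\varepsilon). \tag{13}$$

*For all $T\ge T_\varepsilon$,*

$$|P_{\rm left}(T)-(1-q)|+\big|D_{\rm tr}(T)-|2q-1|\big|\le C\varepsilon\log(1/\varepsilon)+CTe^{-c/\varepsilon^2}. \tag{14}$$

*Proof.* Following the strategy of [9], we approximate $\rho$ by a mixture of Gaussians with bounded squeezing. The particular covariance equation is the Riccati equation of heterodyne detection [11].

*Step 1: the mixture.* Let $\beta$ be a planar Brownian motion. Starting from $(z_0,I)$, solve

$$dz=f\,dt+\tfrac\varepsilon2B\,d\beta,\qquad \dot\Gamma=J\Gamma+\Gamma J^T+\kappa I-BB^T. \tag{15}$$

Take $B=\sqrt{\kappa/2}\,(\Gamma-I)$ until the first time $\vartheta\ge t_1$ at which $z\in U_+\cup U_-$, and $B=0$ afterward. Freeze the process at the time $\vartheta_0$ when $|z|=R_0$, should that occur.

Before $\vartheta$, with the traceless matrix $J_0=J+\frac\kappa2I$,

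$$\dot\Gamma=J_0\Gamma+\Gamma J_0^T+\tfrac\kappa2(I-\Gamma^2).$$

This equation preserves $\det\Gamma=1$. It also gives

$$\frac d{dt}\mathrm{tr}\,\Gamma\le C\,\mathrm{tr}\,\Gamma+\kappa-\frac\kappa4(\mathrm{tr}\,\Gamma)^2,$$

so $\Gamma$ is bounded. After $\vartheta$ it is bounded by Lemma 1(ii).

Since $B$ is bounded, the exponential martingale inequality shows that the path is an $\eta$-path up to $\min(T,\vartheta_0)$, except with probability $C(1+T)e^{-c/\varepsilon^2}$. By Lemma 1(i), this also bounds $\mathrm{Prob}(\vartheta_0\le T)$.

Apply Itô's formula to the Wigner function of $G(z,\Gamma)$. The second-order Itô term cancels the contribution of $-BB^T$ in (15). The drift of $G$ before $\vartheta_0$ is therefore exactly $\mathcal L_zG$. Duhamel's formula, contractivity and the bounds of Section 2.2 give

$$\|\rho(T)-\mathbb E\,G(z_T,\Gamma_T)\|_1\le CT\big(\varepsilon+\varepsilon^{-2}\mathrm{Prob}(\vartheta_0\le T)\big). \tag{16}$$

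*Step 2: escape from the saddle.* Write $j=\frac12\mathrm{tr}\,\Gamma$ and $d=\frac12(\Gamma_{uu}-\Gamma_{vv})$. Before $\vartheta$ we have $\Gamma^2=2j\Gamma-I$. Hence $BB^T=\kappa(j-1)\Gamma$, and also $j^2\ge1+d^2$.

In $\mathcal B$, Lemma 1(iii) gives $\dot d\ge j(p_0-\kappa d)$. After a bounded stay in $\mathcal B$, therefore, $d\ge p_0/2\kappa$. From then on $h=u^2-v^2$ has Itô drift at least

$$\lambda|z|^2+\tfrac12\varepsilon^2\kappa(j-1)d\ge\lambda|z|^2+c\varepsilon^2 .$$

Its quadratic variation grows at rate at most $C\varepsilon^2|z|^2$.

Let $\Lambda=(h^2+\ell^2\varepsilon^4)^{1/2}$ and $\mathcal V=\Lambda-h$. As a function of $h$, this satisfies $\mathcal V'=-\mathcal V/\Lambda$ and $0<\mathcal V''\le2\mathcal V/\Lambda^2$. For a large fixed $\ell$, its drift is at most

$$-\frac{\mathcal V}\Lambda\Big(\lambda|z|^2+c\varepsilon^2-\frac C\ell|z|^2\Big)\le-c'\mathcal V,$$

because $\ell\varepsilon^2\le\Lambda\le|z|^2+\ell\varepsilon^2$. In $\mathcal B$ we also have $c\varepsilon^4\le\mathcal V\le C$. The probability of staying in $\mathcal B$ for a further time $t$ is thus at most $C\varepsilon^{-4}e^{-c't}$. By Lemma 1(v), $\mathrm{Prob}(\vartheta>T_\varepsilon/2)\le C\varepsilon$ if $C_1$ is large.

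*Step 3: relaxation.* After $\vartheta$, the pair $(z,\Gamma)$ converges exponentially to $(z_\pm,\Sigma_+)$. For large $C_1$ it is within $C\varepsilon^2$ of this limit at time $T_\varepsilon$, provided $\vartheta\le T_\varepsilon/2$. Equations (5) and (16) give (13), with

$$q=\mathrm{Prob}(\vartheta\le T_\varepsilon/2,\ z_\vartheta\in U_+).$$

Now restart the evolution from $G_\pm$ at time $T_\varepsilon$. Lemma 3 and contractivity give the estimate on $P_{\rm left}$ in (14), and (6) gives the lower bound on $D_{\rm tr}$. For the upper bound, (13) and monotonicity give

$$D_{\rm tr}(T)\le D_{\rm tr}(T_\varepsilon)\le|2q-1|+C\varepsilon\log(1/\varepsilon). \tag{17}$$

∎

**Corollary 1.** *Consider a one-parameter family of admissible pulses, continuous in the supremum norm, whose two ends send the codeword to opposite wells. For every sufficiently large $\bar n$, some member has*

$$D_{\rm tr}(T)\le C\bar n^{-1/2}\log\bar n\qquad\text{for all }T\ge T_\varepsilon.$$

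*Proof.* At fixed $\varepsilon$, $P_{\rm left}(T_\varepsilon)$ is continuous in the parameter, by Duhamel's formula and the moment bounds. By Theorem 1 it is near $0$ at one end and near $1$ at the other. Where it equals $\frac12$, (14) gives $|2q-1|\le C\varepsilon\log(1/\varepsilon)$. Now apply (17). ∎

We say that such a pulse *erases* the bit.

## 5. Protocol Dependence: A Sharp Threshold

We now combine the classical and quantum results into a criterion that can be read directly from the waveform.

### 5.1 The threshold is half the idling pump

**Theorem 3.** *Let the input be the codeword.*

*(a) If $V_0<p_0/2$, every admissible pulse with $V[p]\le V_0$ satisfies*

$$P_{\rm left}(T)+\big(1-D_{\rm tr}(T)\big)\le C(1+T)e^{-c\bar n}\qquad(T\ge0).$$

*The constants depend only on $\kappa,p_0,M,V_0$.*

*(b) If $V_0>p_0/2$, there is a positive pulse with $V[p]=V_0$, admissible for some $M$, that swaps the bit with exponentially small error. For every sufficiently large $\bar n$, there is also a pulse with $V[p]\le V_0$ that erases it.*

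*Proof.* (a) Lemma 2 applies with $\Delta_1\ge p_0-2V_0$. Together with Lemma 1(ii), it bounds $x(t)$ below and $\Sigma(t)$ above, uniformly in time and in the pulse. Apply Lemma 3 and (6).

(b) Take $P_1$ large and build the pulse in four stages, using (8).

1. Set $P=P_1$. Then $W$ rotates from $p_0$ on a circle that does not enclose the origin. Wait half a turn, until $W=2P_1-p_0$.
2. Lower $P$ to $P_1-V_0$. The new radius is $P_1-p_0+V_0$, which exceeds $P$ because $2V_0>p_0$. Wait one full turn. Since $W$ encircles the origin once, $z$ changes sign.
3. Raise $P$ to $2P_1-p_0$. Now $W=P$, so $W$ is at rest.
4. When $p=Pe^{-\kappa t}$ has fallen to $p_0$, hold it at $p_0$.

We must check that the turns are completed in time. If $\tau$ is the angle turned, then $e^{-\kappa t}dt=d\tau/(2|W|)$. On both circles $|W|\ge\min(p_0,2V_0-p_0)$, and $|W|\to\infty$ for almost every angle as $P_1\to\infty$. By dominated convergence, the total duration of stages 1 and 2 tends to zero. The construction is therefore valid for large $P_1$.

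The only decrease of $P$ has size $V_0$. At the moment the pump returns to $p_0$ we have $z=-\sqrt{p_0}$, so the trajectory tends to $z_-$ by Lemma 2 and parity. Theorem 1 gives the swap.

Finally, the pulses $p_0+\zeta(p-p_0)$, for $0\le\zeta\le1$, all have $V\le V_0$. Corollary 1 gives an erasing member. ∎

The proof of (a) covers every preparation with $\mathrm{Re}\,z_0>0$ and $|z_0^2-p_0|<p_0-2V_0$. When $V=0$, this is the whole interior of the right separatrix loop.

In particular, the quench $p=p_0+Ae^{-\kappa t}$ has $V=0$ for every $A>0$. A sudden turn-on of any fixed height is harmless to a large cat, provided the pump then comes down no faster than the loss rate.

### 5.2 The same quantity bounds the energy at every cat size

**Proposition 1.** *For the codeword input and every $K>0$, the operator $O=Ka^2-p(t)$ satisfies*

$$e^{\kappa t}\langle O^\dagger O\rangle^{1/2}\le P(t)-p_0+2V[p].$$

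*If $V[p]<p_0/2$, then $\langle H(t)\rangle$ stays below the saddle energy $0$ at all times.*

*Proof.* We have $O^\dagger O=2KH+p^2$, which commutes with $H$. The dissipator sends $a^2$ to $-a^2$ and $a^{\dagger2}a^2$ to $-2a^{\dagger2}a^2$. Hence

$$\frac d{dt}\langle O^\dagger O\rangle=-2\kappa\langle O^\dagger O\rangle-(\dot p+\kappa p)\langle O+O^\dagger\rangle .$$

Since $|\langle O\rangle|\le\langle O^\dagger O\rangle^{1/2}$, the quantity $e^{\kappa t}\langle O^\dagger O\rangle^{1/2}$ changes by at most $|dP|$. At jumps the same follows from the triangle inequality. It starts at zero, and $\int_{[0,t]}|dP|\le P(t)-p_0+2V[p]$. If $V[p]<p_0/2$, this gives $\langle O^\dagger O\rangle<p^2$. ∎

## 6. Cat-Size Dependence: The Erasure Law

Theorem 1 excludes erasure for fixed noncritical data as the cat grows. This section resolves the remaining layer around critical data $(z_0^*,p^*)$.

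Let $z^*=(u^*,v^*)$ be the critical trajectory and $J^*$ its Jacobian. The difference $J^*-\mathrm{diag}(\lambda,-\mu)$ is integrable in time. By Levinson's theorem [12, Ch. 3], the linearized equation therefore has a fundamental matrix

$$\Phi(t)=(I+o(1))\,\mathrm{diag}(e^{\lambda t},e^{-\mu t}).$$

Let $\psi^T$ and $\chi^T$ be the rows of $\Phi^{-1}$. Then $\psi$ is, up to scale, the unique decaying solution of $\dot\psi=-J^{*T}\psi$.

**Theorem 4.** *Let $z_0=z_0^*+\varepsilon\xi$ and $p=p^*+\varepsilon g$, where $\xi$ is fixed and $g$ is a fixed, piecewise $C^1$, exponentially decaying function. Define*

$$m=\psi(0)\cdot\xi+\int_0^\infty g\,(\psi_uu^*-\psi_vv^*)\,dt,\qquad s_*^2=\frac14\Big(|\psi(0)|^2+\kappa\int_0^\infty|\psi|^2dt\Big).$$

*For some $c>0$, as $\varepsilon\to0$ and uniformly for $T_\varepsilon\le T\le e^{c\bar n}$,*

$$P_{\rm left}(T)\to\frac12-\frac12\,\mathrm{erf}\frac m{\sqrt2\,s_*},\qquad D_{\rm tr}(T)\to\Big|\mathrm{erf}\frac m{\sqrt2\,s_*}\Big|. \tag{18}$$

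*Proof.* Enlarge $M$ so that all the data are admissible. By Theorem 2, it suffices to show that $q\to\mathrm{Prob}(Z>0)$, where $Z$ is normal with mean $m$ and variance $s_*^2$.

Put $\mathcal Y=(z-z^*)/\varepsilon$ in (15). On each fixed time interval, Gronwall's inequality shows that $\mathcal Y$ converges in probability to the Gaussian solution of

$$d\mathcal Y^*=\big(J^*\mathcal Y^*+g\,(u^*,-v^*)^T\big)dt+\tfrac12B^*d\beta,\qquad\mathcal Y^*(0)=\xi .$$

Here $B^*$ and $\Gamma^*$ are computed along $z^*$.

The mean of $\psi\cdot\mathcal Y^*$ tends to $m$ as $t\to\infty$. Its variance is $\frac14\int_0^t|B^{*T}\psi|^2$. This tends to $s_*^2$, because $\Gamma^*$ is bounded and

$$\frac d{dt}(\psi^T\Gamma^*\psi)=\kappa|\psi|^2-|B^{*T}\psi|^2 .$$

The other component, $e^{-\mu t}\chi\cdot\mathcal Y^*$, is bounded in mean square. Consequently

$$e^{-\lambda t}\mathcal Y^*(t)\to(Z,0)\quad\text{in distribution}. \tag{19}$$

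It remains to show that this sign decides the well. Take $t_2\ge t_1$ such that $|z^*|\le r/10$ from $t_2$ on. Until $z$ leaves $\mathcal B$,

$$d\mathcal Y=\big(\mathrm{diag}(\lambda,-\mu)+E_t\big)\mathcal Y\,dt+d\mathcal M,\qquad\|E_t\|\le\lambda/8 .$$

The process $\mathcal M$ starts from zero at $t_2$ and has bounded drift and diffusion coefficients. Doob's inequality on dyadic intervals gives

$$|\mathcal M_t|\le\ell(1+t-t_2)\quad\text{for all }t\ge t_2,$$

with probability tending to one as $\ell\to\infty$, uniformly in $\varepsilon$ and $t_2$.

On this event, set $\tilde{\mathcal Y}=\mathcal Y-\mathcal M$ and $\phi=\tilde{\mathcal Y}_u-|\tilde{\mathcal Y}_v|$. While $\phi>0$,

$$\dot\phi\ge\tfrac34\lambda\phi-C\ell(1+t-t_2).$$

If $\phi(t_2)\ge C'\ell$ for a suitable constant $C'$, then $\phi(t)\ge\phi(t_2)e^{\lambda(t-t_2)/2}>2|\mathcal M_t|$. So $\mathcal Y_u>|\mathcal Y_v|$ until the path leaves $\mathcal B$, and it must leave. At the exit point $u\ge|v|-\sqrt2\,r/10$, which places that point on $\mathcal A_+$. By Lemma 1(iv), the path then enters $U_+$, apart from the exceptional events already bounded in Theorem 2.

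Let $\varepsilon\to0$, then $t_2\to\infty$, then $\ell\to\infty$. By (19), $\liminf q\ge\mathrm{Prob}(Z>0)$. The same argument with the opposite sign gives $\liminf(1-q)\ge\mathrm{Prob}(Z<0)$. Since $s_*>0$, the two probabilities sum to one. ∎

The numerator $m$ is a Melnikov integral taken along the actual damped and driven trajectory. The two terms of $s_*^2$ are the vacuum noise of the input and the noise admitted through the loss channel. In any control direction with $m\ne0$, the erasure window has width of order $\bar n^{-1/2}$.

## 7. Regime Map for Gaussian Pulses

Consider the family used in [4],

$$p=p_0+e(t),\qquad e(t)=Ae^{-(t-t_c)^2/2\sigma^2},\qquad A\ge0.$$

The case $t_c=0$ is the quench of that paper, and $t_c=4\sigma$ is its smooth pulse.

*Small amplitude.* For $y=(t-t_c)/\sigma>\kappa\sigma$ we have $(y-\kappa\sigma)e^{-y^2/2}\le e^{-(1+\kappa^2\sigma^2)/2}$. Hence $V=0$, and the bit is preserved, whenever

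$$A\le\kappa\sigma p_0\,e^{(1+\kappa^2\sigma^2)/2}.$$

This condition is the same for both protocols.

*Large amplitude.* No choice of width or center keeps the whole family safe.

**Theorem 5.** *For every $\sigma>0$ and $t_c\ge0$, there are amplitudes $0=A_0<A_1<A_2<\cdots$, tending to infinity, with the following properties.*

*(a) The pulse $A_k$ preserves the bit for even $k$ and swaps it for odd $k$, with the exponentially small error of Theorem 1.*

*(b) For each $k$ and all sufficiently large $\bar n$, some amplitude in $(A_k,A_{k+1})$ erases the bit.*

*Proof.* Start from the codeword, and let $n(A)$ count the zeros of $u(t)$. They are simple, by (2) and because $z$ never vanishes. On bounded ranges of $A$ we may use a single $M$.

*Step 1: the count changes by one at a time.* If $A$ is noncritical, Lemma 1(ii) shows that $n$ is finite and locally constant. The limit of the trajectory is $(-1)^nz_+$.

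Suppose that $u$ vanishes inside $\mathcal B$ after $t_1$. By (2), $uv<0$ immediately afterward, and $|u|$ grows exponentially while this lasts. If $v$ then vanishes, $h$ is positive and grows by (7). In either case the trajectory leaves $\mathcal B$ without another zero of $u$.

Now let $A^*$ be critical, and choose $t_2\ge t_1$ after which $|z^*|\le r/4$. By the last paragraph $u^*$ has no zeros from $t_2$ on. For $A$ near $A^*$ there are $n(A^*)$ zeros before $t_2$, and $|z(t_2)|\le r/2$.

Such a trajectory either stays in $\mathcal B$ with no further zero, or leaves after at most one. If it leaves, (7) gives $h\ge-r^2/4$ at the exit point, which therefore lies on $\mathcal A_\pm$. No zeros follow. Thus $n(A)$ equals $n(A^*)$ or $n(A^*)+1$, and in the second case $A$ is noncritical.

*Step 2: the count is unbounded.* In this step constants may depend on $\sigma$ and $t_c$, and $A$ is large. Write $s=t-t_c$ and

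$$\gamma=\dot P/P=\kappa-\frac{s\,e}{\sigma^2p}.$$

For a large constant $L$, define $t_A=t_c+s_A$ by $e(t_A)=Ls_A$ with $s_A>0$. Then $s_A$ is continuous in $A$, tends to infinity, and is $O(\sqrt{\log A})$.

On $[0,t_A]$ we have $e/p\ge\frac12$, so $\gamma\le0$ once $s\ge2\kappa\sigma^2$. Also $|\gamma|\le C(1+|s|)$ and $|\dot\gamma|\le C(1+s^2)$. Writing $\gamma_+=\max(\gamma,0)$, it follows that

$$\int_0^{t_A}\gamma_+\,dt\le C,\qquad\int_0^{t_A}|\gamma|\,dt=O(\log A),$$

with $C$ independent of $L$.

Set

$$\omega=\frac wp-1-\frac{i\gamma}{2p},\qquad\mathcal N(\omega)=|1+\omega|-1-\omega .$$

The function $\mathcal N$ is 2-Lipschitz and vanishes at $0$. The triangle inequality gives $\mathrm{Re}(\bar\omega\,\mathcal N(\omega))\le0$. From (8),

$$\dot\omega=-2i|w|\,\omega+\gamma\,\mathcal N(\omega)+\varrho,\qquad|\varrho|\le\frac{\gamma^2}p+\Big|\frac d{dt}\frac\gamma{2p}\Big|\le C\frac{1+s^2/\sigma^2}e=C\frac d{dt}\frac se . \tag{20}$$

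Hence $\int_0^{t_A}|\varrho|\,dt\le C/L+O(1/A)$, and

$$\frac d{dt}|\omega|\ge-2\gamma_+|\omega|-|\varrho| .$$

Since $\omega(0)\to-1$ as $A\to\infty$, we can fix $L$ so that $|\omega|\ge c$ on $[0,t_A]$ for all large $A$. The lifted argument of $\omega$, started near $\pi$, is then continuous in $A$. By (20),

$$\arg\omega(t_A)=-2\int_0^{t_A}|w|\,dt+O(\log A). \tag{21}$$

We next bound this integral below. On the fixed interval $[0,t_c+\kappa\sigma^2]$, the function $P$ is nondecreasing and $cA\le p\le CA$. The proof of Lemma 2 gives $\mathrm{Re}\,W\ge p_0$ and $|W|\le2P$ there.

By (10) with $\Delta_1=p_0$, every subinterval of length $C\log A/A$ contains a time at which $|w|>p/2$. By (3), $\big|\frac d{dt}\log|w|\big|\le2p+\kappa$. Each such subinterval therefore contributes at least a fixed positive constant to $\int|w|\,dt$. Summing gives $\int_0^{t_A}|w|\,dt\ge cA/\log A$.

The left side of (21) thus tends continuously to $-\infty$. So there are arbitrarily large $A$ for which $\omega(t_A)$ is real and positive. For these amplitudes, $|w(t_A)|\ge p(t_A)\ge Ls_A$.

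The Gaussian tail bound gives $\int_{t_A}^{t_A+1}p\,dt\le p_0+\sigma^2L$. Hence $|w|\ge cs_A$ throughout that unit interval. By (1),

$$\frac d{dt}\arg z=-|w|+p\cos(2\arg z).$$

So $\arg z$ falls by at least $cs_A-C$ on the interval, and $n(A)$ is unbounded.

*Step 3: alternation.* The amplitude $A=0$ is noncritical and has $n=0$, by the proof of Lemma 2. For $k\ge1$ let $A_k^*=\inf\{A:n(A)\ge k\}$, which is finite by Step 2.

Step 1 shows that $n(A_k^*)=k-1$ and $A_k^*<A_{k+1}^*$. It also shows that noncritical amplitudes with $n=k$ accumulate at $A_k^*$ from above. Choose one of them, $A_k\in(A_k^*,A_{k+1}^*)$. Since $n$ is locally bounded, $A_k\to\infty$. Theorem 1 gives (a), and Corollary 1 gives (b). ∎

## 8. Discussion

### 8.1 Relation to the numerical study

Reference [4] cautions that $P_{\rm left}\approx\frac12$ need not imply loss of the bit. Theorem 2 shows that for large cats at late times it does: $D_{\rm tr}=|1-2P_{\rm left}|+o(1)$, uniformly over admissible pulses. The quench data in [4] are already close to this identity.

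| $\bar n$ | 1.5 | 3.0 | 4.0 | 4.5 |
|---|---|---|---|---|
| $P_{\rm left}$, from [4] | 0.51 | 0.63 | 0.70 | 0.72 |
| $\lvert1-2P_{\rm left}\rvert$ | 0.02 | 0.26 | 0.40 | 0.44 |
| $D_{\rm tr}$, from [4] | 0.012 | 0.27 | 0.40 | 0.43 |

Theorem 1 proves that any fixed noncritical pulse acts on a large cat as a clean identity or a clean swap, which is the trend seen in that scan. Erasure does not disappear, however. By Theorems 4 and 5 it retreats to the neighborhood of critical amplitudes, and it occurs for smooth pulses as well as quenches.

### 8.2 Relation to other work

Goto, Lin, Yamamoto and Nakamura observed that a pump decaying at the loss rate keeps the cat's coherent components coherent [13]. This is the case $W=P=\text{const}$ of (8). Theorem 3 determines how far an arbitrary waveform may depart from it. The squaring map itself is the classical device of Levi-Civita and Bohlin.

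The proof in [8] also uses an exponential Lyapunov weight, in a static resolvent argument. Lemma 3 uses a weight that moves and squeezes with the trajectory, which lets it handle Kerr confinement, strong pulses and any fixed $0<\kappa<2p_0$.

Gaussian laws for the choice of exit from a saddle are known for classical diffusions [14, 15]. Error-function outcome probabilities are also known for parametric oscillators started near the vacuum [16], and preparation dependence in Kerr resonators has been studied spectrally [17]. Theorem 4 adds a proof for the nonlinear quantum evolution after an arbitrary admissible pulse, and it determines the trace distance as well as the readout probability.

### 8.3 Design implications

The dangerous part of a pulse is its descent. The condition $\dot p\ge-\kappa p$, with no downward jumps, protects a large cat. Faster descents are also safe as long as their total in (9) stays below $p_0/2$. Checking this takes one integral of the waveform.

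### 8.4 Limitations

The theorems are asymptotic in $\bar n$, and their constants are not computed. Those constants depend on $M$, so the pulse height is fixed before the cat is enlarged. Only Proposition 1 gives an explicit bound at $\bar n=1.5$, and it concerns the mean energy. No rate of convergence is claimed in (18).

The threshold $p_0/2$ is sharp over the class of all pulses. An individual pulse with larger $V$ may still preserve the bit. We treat only the which-well bit, at resonance and zero temperature, without pair loss. No simulations were performed for this paper.

## 9. Conclusion

For a large Kerr cat, the classical trajectory decides the fate of the bit with exponentially small error, except near the stable manifold of the saddle. There the trace distance follows (18). The dependence on protocol has a sharp sufficient condition: the downward variation of $p(t)e^{\kappa t}$ should be less than $p_0/2$. Abrupt pulses that meet it are safe, while every Gaussian family eventually violates it and erases the bit.

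## Appendix A. Proof of Lemma 1

*Boundedness.* By (3), the quantity $\Upsilon=|w-p_0|+p_0$ obeys

$$\dot\Upsilon\le-\kappa\Upsilon+2\kappa p_0+2|p-p_0|\Upsilon .$$

Since $\int|p-p_0|\,dt\le M^2$,

$$\Upsilon(t)\le e^{2M^2}\big(\Upsilon(s)e^{-\kappa(t-s)}+2p_0\big).$$

For a large $\Upsilon_0$, a fixed time step therefore maps $\{\Upsilon\le\Upsilon_0\}$ into $\{\Upsilon\le\Upsilon_0/2\}$, with bounded excursions in between. By Gronwall's inequality, an $\eta$-path stays within $C\eta$ of a trajectory over each step. Induction proves (i) for small $\eta$.

*Local statements.* The eigenvalues at the sinks are $-\kappa/2\pm(\kappa^2/4-4|z_+|^4)^{1/2}$, which have negative real part. A quadratic Lyapunov function gives (ii) for small $U_\pm$ and large $t_1$. Statement (iii) holds for small $r$ and large $t_1$.

*The unstable branches.* The idle flow has divergence $-\kappa$, so it has no periodic orbit and no homoclinic loop. By the Poincaré–Bendixson theorem [12, Ch. 16], each bounded half-orbit tends to an equilibrium.

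The energy $E=\frac12|w|^2-p_0\,\mathrm{Re}\,w$ satisfies

$$\frac d{dt}(e^{\kappa t}E)=-\frac\kappa2e^{\kappa t}|w|^2$$

along the idle flow. On the unstable manifold, therefore, $E<0$ and hence $uv>0$. The branch with $u>0$ stays in the quadrant $u,v>0$ and tends to $z_+$.

In a fixed small disk about the origin, the cone $2u\ge|v|$ is forward invariant, and $u$ grows exponentially within it. This cone contains $\mathcal A_+$. As $r\to0$, the points where idle trajectories from $\mathcal A_+$ leave the fixed disk converge to the unstable branch, because any limit point has its whole backward orbit in the cone and the disk.

For small $r$, these trajectories thus keep $u>0$ and reach the interior of $U_+$ in bounded time. Compactness of the arc and continuous dependence extend this to $\eta$-paths, for small $\eta$ and large $t_1$. Parity handles $\mathcal A_-$. This proves (iv).

*Statement (v).* If it failed for every $\eta$ and $S$, there would be counterexamples with $\eta\to0$ and $S\to\infty$. Translate each so that a time with $|z|\ge r$ becomes time zero. The translated pumps tend to $p_0$, and the paths are bounded and asymptotically equicontinuous.

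A subsequence converges locally uniformly to a bounded complete orbit of the idle flow. This orbit has $|z(0)|\ge r$ and avoids the interiors of $U_\pm$. It must tend to the origin in both time directions, so it is a homoclinic loop. This is a contradiction. ∎

## References

[1] S. Puri, S. Boutin and A. Blais, npj Quantum Inf. **3**, 18 (2017).

[2] A. Grimm et al., Nature **584**, 205 (2020).

[3] S. Wiggins, *Lobe dynamics, phase-space transport, and non-adiabatic leakage thresholds in the nonautonomous Kerr-cat qubit*, arXiv:2604.24042.

[4] S. Wiggins, *Preparation-space diagnostics and logical information loss in a driven Kerr-cat qubit*, arXiv:2606.29890.

[5] M. Marthaler and M. I. Dykman, Phys. Rev. A **73**, 042108 (2006).

[6] L. Carde, R. Gautier, N. Didier, A. Petrescu, J. Cohen and A. McDonald, *Non-perturbative switching rates in bistable open quantum systems: from driven Kerr oscillators to dissipative cat qubits*, arXiv:2507.18714.

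[7] V. Yu. Mylnikov, S. O. Potashin, M. S. Ukhtary and G. S. Sokolovskii, *Switching rates in Kerr resonator with two-photon dissipation and driving*, arXiv:2511.13308.

[8] R. Liang and R. Robin, *Exponential suppression of bit-flip errors in dissipative cat qubits*, arXiv:2611.01296.

[9] F. Hernández, D. Ranard and C. J. Riedel, *Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians*, arXiv:2307.05326.

[10] J. Galkowski, Z. Huang and M. Zworski, *Classical-quantum correspondence in Lindblad evolution*, arXiv:2403.09345.

[11] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010).

[12] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955).

[13] H. Goto, Z. Lin, T. Yamamoto and Y. Nakamura, *On-demand generation of traveling cat states using a parametric oscillator*, arXiv:1808.03003.

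[14] Y. Bakhtin, *Exit asymptotics for small diffusion about an unstable equilibrium*, arXiv:math/0701569.

[15] S. A. Almada Monter and Y. Bakhtin, *Normal forms approach to diffusion near hyperbolic equilibria*, arXiv:1006.3000.

[16] A. Gu et al., *Quantum sensitivity of parametric oscillators*, arXiv:2412.02887.

[17] K. Seibold, *Preparation geometry and slow-sector routing in driven Kerr resonators: an operational spectral theory of Liouvillians*, arXiv:2608.05046.
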